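# Small $x$ Resummation of the Singlet Anomalous Dimension without Residual Branch Cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, to all logarithmic orders, the singlet anomalous dimension of the running coupling BFKL equation obeys a Riccati equation whose coefficients are regular at the Lipatov singularity. We compute the next-to-leading coefficients in QCD and match them to GLAP evolution at any fixed order. The result conserves momentum, needs no model for the minimum of the kernel, and is meromorphic for $\mathrm{Re}\,N>0$, whereas the Airy resummation leaves a branch point that dominates as $x\to0$. At every logarithmic order it reproduces the four strongest singularities instead of two. For weak coupling we obtain uniform error bounds, and the small $x$ exponent up to relative corrections $O(\alpha_s^2)$.

---

Small $x$ logarithms affect the evolution of parton densities much less than the Lipatov exponent would suggest. The accepted explanation has two parts. The collinear and anticollinear poles of the BFKL kernel must be resummed, and the running of the coupling turns the branch point of the anomalous dimension into a pole at smaller $N$. Altarelli, Ball and Forte combined these effects in ref. [1], building on ref. [2], and completed the construction in ref. [3]. As developed in the HELL code [4,5], it is the present standard, with next-to-leading logarithmic (NLL) accuracy.

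That construction solves the running exactly only for a model of the kernel near its minimum, and the resulting mismatch of singularities is a known concern [4]. The full kernel is kept in refs. [6,7], either through contour integrals based on one-loop running or by numerical solution and deconvolution. Here we give a resummation which keeps the full kernel, allows any beta function and any order of matching, and whose singularities can be established analytically.

We set $a=n_c\alpha_s/\pi$ and $t=\ln Q^2$, and denote $d/dt$ at fixed $N$ by a dot or by $D$:
$$
\dot a=-ba^2(1+b_1a+\dots),\qquad b=\frac{11}{12}-\frac{n_f}{6n_c}>0 .\tag{1}
$$
The beta function is truncated at any order, and $a$ lies in its asymptotically free range. With $w=N/a$ and all couplings ordered to the left, the BFKL equation for the integrated density $G(N,t)$ is
$$
LG=0,\qquad L=w-\chi_0(D)-a\chi_1(D)-a^2\chi_2(D)-\dots\tag{2}
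$$
Here $\chi_0(M)=2\psi(1)-\psi(M)-\psi(1-M)$, so that
$$
\chi_0(\tfrac12+m)=c+f_1m^2+f_2m^4+\dots,\qquad c=4\ln2,\quad f_1=14\zeta_3,\quad f_2=62\zeta_5 .\tag{3}
$$
The anomalous dimension $\gamma=\dot G/G=\int_0^1dx\,x^NP(x)$ has the expansion $\gamma=\sum_k a^k\Gamma_k(w)$, where $\Gamma_k$ is the N$^k$LL term. The leading term $\Gamma_0=\gamma_s$ is the collinear root of $\chi_0(\gamma_s)=w$. The higher ones follow from running coupling duality [8], and are increasingly singular at $w=c$.

It is useful to see first what the model approximation leaves out. The improved anomalous dimension of ref. [1], eq. (5) there, is the sum of $\gamma_s$, the subtraction $\sqrt{(w-c)/f_1}$, and terms regular at $w=c$, which include the Airy anomalous dimension. Inverting eq. (3) gives
$$
\gamma_s+\sqrt{\frac{w-c}{f_1}}=\frac12+\frac{f_2}{2f_1^{5/2}}\,(w-c)^{3/2}+\dots\tag{4}
$$
The branch point is therefore weakened but not removed. It lies to the right of the Airy pole, so at small enough $x$ it dominates, with
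$$
xP(x)\simeq\frac{3f_2\,a}{8\sqrt\pi\,f_1^{5/2}}\;\frac{x^{-ac}}{(a\ln\frac1x)^{5/2}} .\tag{5}
$$
For any symmetric kernel and any symmetric model with the same minimum and curvature, the same remainder appears, with $f_2$ replaced by the difference of their quartic coefficients. We have not examined each variant of the matching terms in refs. [3–5], but cancelling finitely many terms of a series like eq. (4) does not in general remove a branch point.

The remedy is to resum the coefficients of an equation for $\gamma$, and not $\gamma$ itself. Several ideas behind this are known. In conformal theories the product of a trajectory and its shadow is regular at the intercept [9]. The two-pole collinear model is equivalent to a Schrödinger equation [10], and the Airy form of the leading semiclassical solution for a general kernel was given in ref. [11]. In exact WKB analysis, an operator of infinite order can be reduced locally to second order near a simple turning point [12]. What we add is a reduction valid in the whole half plane $\mathrm{Re}\,N>0$, its explicit NLL form, and a matched anomalous dimension built from it.

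We now state the result. The leading kernel depends on $M$ only through $M(1-M)$:
$$
\chi_0(M)=F\big(M(1-M)\big),\qquad F(u)=\sum_{k\ge0}\left[\frac{2k+1}{u+k(k+1)}-\frac2{k+1}\right].\tag{6}
$$
We shall see that for $\mathrm{Re}\,w>0$ the equation $F(u)=w$ has exactly one root $u(w)$ with $\mathrm{Re}\,u>0$. The anomalous dimension satisfies
$$
\dot\gamma+\gamma^2-p\,\gamma+q=0,\tag{7}
$$
$$
p=1+N+\sum_{k\ge1}a^kp_k(w),\qquad q=u(w)+\sum_{k\ge1}a^kq_k(w).\tag{8}
$$
In the $Q_0$ scheme the NLL coefficients are
$$
p_1=b\left[1-\frac{F}{uF'}-\frac{FF''}{F'^2}\right],\tag{9}
$$
$$
q_1=\frac F2-\frac{\Phi}{F'}+\frac b2\left[1-\frac{2F}{uF'}-\frac{FF''}{F'^2}\right],\tag{10}
$$
with all functions evaluated at $u(w)$. The function $\Phi$ is the symmetric part of the NLO kernel [13], regarded as a function of $u=M(1-M)$:
$$
\begin{aligned}
4\Phi={}&-2b\chi_0^2+\Big(\frac{67}9-\frac{\pi^2}3-\frac{10n_f}{9n_c}\Big)\chi_0+6\zeta_3+\psi''(M)+\psi''(1-M)+\frac{\pi^3}{\sin\pi M}\\
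&-\frac{\pi^2\cos\pi M}{(1-2M)\sin^2\pi M}\left[3+\Big(1+\frac{n_f}{n_c^3}\Big)\frac{2+3u}{3+4u}\right]\\
&-4\sum_{k\ge0}(-1)^k\left[\frac{\psi(k+1+M)-\psi(1)}{(k+M)^2}+(M\to1-M)\right].
\end{aligned}\tag{11}
$$

As fixed order input we take, truncated at any order $a^n$ with $n\ge2$,
$$
\gamma_F=\gamma_{gg}+r(N)\gamma_{qg},\qquad r(N)=\frac{C_F/C_A+(2-C_F/C_A)N}{1+N}.\tag{12}
$$
The scheme must conserve momentum and be of $Q_0$ type at small $x$. Through three loops $\overline{\rm MS}$ will do; at four loops [14] a scheme change is needed first [4].

Since $r(0)=C_F/C_A$, the combination (12) agrees with the large singlet eigenvalue at NLL [5], but it has none of the square root singularities produced by diagonalization. Since $r(1)=1$, it vanishes at $N=1$. We use two further standard facts. Its $a^k$ coefficient is holomorphic for $\mathrm{Re}\,N\ge0$, except for a pole of order at most $k$ at $N=0$. At large $N$, $\gamma_F=-A(a)\ln N+O(a)$, where $A=a+\dots$ is the truncated cusp anomalous dimension.

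The resummed anomalous dimension $\gamma_R$ is the solution of eq. (7) that vanishes as $a\to0$, with $p,q$ replaced by
$$
\bar p=1+N+ap_1,\qquad \bar q=\gamma_F(\bar p-\gamma_F)-\dot\gamma_F+h(N)R,\qquad h(N)=1-\frac{4N^2}{(1+N)^2}.\tag{13}
$$
The first two terms of $\bar q$ would give $\gamma_R=\gamma_F$. The remainder $R$ supplies the missing logarithms: writing $\gamma_F=l_0(w)+al_1(w)+\dots$ at fixed $w$,
$$
R=u-l_0(1-l_0)+a\left[q_1-l_1(1-2l_0)-(w+p_1)l_0+bw\,l_0'\right].\tag{14}
$$
Because $h=1+O(N^2)$, the pair $\bar p,\bar q$ agrees with $p,q$ through order $a$ at fixed $w$.

The construction has five properties. To state them, let $-z_1=-2.338\ldots$ be the first zero of $\mathrm{Ai}$, and put
$$
\ell=(abc/f_1)^{1/3},\qquad \zeta=\frac{w-c}{f_1\ell^2},\qquad \epsilon=z_1\ell^2 .
$$

**1)** Suppose that the higher kernels $\chi_k(M)$, like $\chi_0$ and $\chi_1$, are singular only on the real axis outside $0<M<1$. Then eq. (7) holds to all orders in $a$, with every $p_k,q_k$ holomorphic for $\mathrm{Re}\,w>0$. The coefficients through order $a^K$ fix the $3K+1$ strongest singularities at $w=c$ of every $\Gamma_k$ with $k>K$. Thus $\gamma_R$ reproduces four of them.

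**2)** For every $a$, $\gamma_R$ is meromorphic for $\mathrm{Re}\,N>0$ and vanishes at $N=1$. At fixed $N$ it equals $\gamma_F+O(a^{n+1})$, and its perturbative expansion contains all LL and NLL terms.

**3)** If $A>0$ on $(0,a]$, then for any $\delta>0$ the resummed correction to $xP(x)$ is a finite sum of pole terms plus $O(x^{-\delta})$.

**4)** For small $a$, the only singularity of $\gamma_R$ with $\mathrm{Re}\,\zeta\ge-3$ is a simple real pole $N_0$, and $xP(x)\simeq-\dot N_0\,x^{-N_0}$ as $x\to0$. Its position is
$$
\frac{N_0}a=c-f_1\epsilon+a\varphi_0+\Big(\frac{2f_1^2}{3c}+\frac{f_2}5\Big)\epsilon^2-\Big(\frac{\varphi_1}3+\frac{4f_1\varphi_0}{3c}+\frac{2f_1b_1}3\Big)a\epsilon+O(a^2),\tag{15}
$$
where $\varphi_0=\hat\Phi(\frac14)$, $\varphi_1=-\hat\Phi'(\frac14)$ and $\hat\Phi(u)=\Phi+bF/2u$. The term $f_1\epsilon$ is the known Airy shift [2,6].

**5)** Let $\bar p$, $\dot{\bar p}$ and $\bar q$ be changed by functions holomorphic in $N$ and $O(a^j)$, $j\ge1$, uniformly at all later $t$. Then, for small $a$,
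$$
\delta\gamma_R=O\!\left(\frac{a^j}{(|w-c|+a^{2/3})^{1/2}}\right),\qquad \delta N_0=O(a^{j+1}).\tag{16}
$$
The first bound is uniform for bounded $w$ with $\mathrm{Re}\,\zeta\ge-3$ and $|\zeta+z_1|\ge\frac12$.

All five rest on the analytic structure of $F$, which we establish first. For $\mathrm{Re}\,u\ge0$ and $k\ge1$,
$$
\mathrm{Re}\,\frac1{u+k(k+1)}\le\frac1{\mathrm{Re}\,u+k(k+1)},
$$
with equality only for real $u$. The same holds for $k=0$ if $\mathrm{Re}\,u>0$. On the imaginary axis $\mathrm{Re}(1/u)=0$, and hence $\mathrm{Re}\,F\le-2+\sum_{k\ge1}1/k(k+1)=-1$. Moreover $F\sim-\ln u$ at large $u$, and $F=1/u-1+O(u)$ at small $u$.

Now let $\mathrm{Re}\,w>-1$ and follow the boundary of the right half plane in $u$, indented at the origin. On the indentation $F-w\simeq1/u$ turns by $+\pi$ through the right half plane. On the rest of the contour it stays in the left half plane and closes the loop. The winding number is one, so there is exactly one root $u(w)$. It is simple, and therefore holomorphic in $w$.

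Put $v(w)=\frac14-u(w)$, so that $\gamma_s=\frac12-\sqrt v$. By eq. (6), $\mathrm{Im}\,F$ and $\mathrm{Im}\,u$ have opposite signs. Also, $\mathrm{Re}\,u\ge\frac14$ implies $\mathrm{Re}\,F\le c$, with equality only at $u=\frac14$. For $\mathrm{Re}\,w\ge c$ and $\mathrm{Im}\,w\ge0$, $v$ therefore lies in the closed first quadrant. It vanishes only at $w=c$, where $v'=1/f_1$, and it tends to $\frac14$ at infinity. By compactness, in this quadrant
$$
\mathrm{Re}\big(e^{-i\pi/4}v\big)\ge\kappa\min(1,|w-c|).\tag{17}
$$
Here and below $\kappa$ and $C$ are positive constants whose values may change.

We can now derive eq. (7). The domain $\mathcal D=\{M:\mathrm{Re}\,M(1-M)>0\}$ meets the real axis only in $(0,1)$, so the kernels are holomorphic in it. Consider formal series in $a$ whose coefficients are holomorphic for $M\in\mathcal D$ and $\mathrm{Re}\,w>0$. They represent operators with $M\to D$ placed on the right, and multiply by the Leibniz rule
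$$
Y\circ Z=\sum_{j\ge0}\frac1{j!}\,\frac{\partial^jY}{\partial M^j}\,\frac{d^jZ}{dt^j}.\tag{18}
$$
Since $\frac d{dt}[a^kf(w)]=a^{k+1}b(1+b_1a+\dots)(wf'-kf)$, each order receives finitely many terms. We claim that there is a series $E=\sum a^kE_k$ with
$$
L=E\circ(M^2-pM+q).\tag{19}
$$

Write $U=M(1-M)$ and $S=u(w)-U$. At lowest order $w-F(U)=E_0S$, where $E_0=[F(U)-F(u)]/(U-u)$. This function is holomorphic and nowhere zero, because the root $u(w)$ is unique and simple. At order $a^k$, eq. (19) reads
$$
H_k=E_kS+E_0\,(q_k-\pi_kM),\tag{20}
$$
where $\pi_1=w+p_1$, $\pi_k=p_k$ for $k\ge2$, and $H_k$ is holomorphic and known from $\chi_k$ and the lower orders.

As $\mathcal D$ is symmetric under $M\to1-M$, we can write $H_k/E_0=e(U)+(M-\frac12)\,o(U)$, with $e$ and $o$ holomorphic for $\mathrm{Re}\,U>0$. Then eq. (20) is solved by
$$
q_k-\pi_kM=e(u)+(M-\tfrac12)\,o(u),
$$
and $E_k/E_0$ is a combination of difference quotients of $e$ and $o$. All these functions are holomorphic, including at $w=c$. This proves eq. (19) by induction.

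An operator acts on the perturbative solution $G=\exp\int\gamma\,dt$ through its Taylor expansion about the local value of $\gamma_s$. The $j$th term is $O(a^{j/2})$, so each order again involves finitely many derivatives, and the action respects eq. (18). Hence $LG=E(\varrho G)$, with $\varrho=\dot\gamma+\gamma^2-p\gamma+q$. The lowest term of $E(\varrho G)/G$ is $E_0(\gamma_s)$ times the lowest term of $\varrho$. Since $E_0\ne0$, the equation $LG=0$ is equivalent to eq. (7).

To obtain the NLL coefficients we need $\chi_1$. For the unintegrated density $DG$ in DIS variables it is $\Phi-\frac12(b+\chi_0)\chi_0'$, by eqs. (14) and (22) of Fadin and Lipatov [13]. Passing to $G$ conjugates $L$ by $D$, and $D^{-1}wD=w-abw\,D^{-1}+O(a^2)$. Thus
$$
\chi_1=\Phi-\tfrac12(b+\chi_0)\chi_0'+\frac{bw}M ,\tag{21}
$$
where the explicit dependence on $w$ does not affect the argument above. At order $a$, eq. (19) is
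$$
-\chi_1=E_1S+E_0(q_1-\pi_1M)+bw\,u'\,\partial_ME_0 .
$$
At either root of $S$ we have $\chi_0=F=w$, $E_0=F'$, $u'=1/F'$, $\partial_ME_0=\frac12(1-2M)F''$, $\chi_0'=(1-2M)F'$ and $1/M=(1-M)/u$. Therefore
$$
q_1-\pi_1M=-\frac\Phi{F'}+\frac{(b+F)(1-2M)}2-\frac{bF(1-M)}{uF'}-\frac{bFF''(1-2M)}{2F'^2}.
$$
Comparing powers of $M$ gives eqs. (9) and (10).

As $u\to0$, $\Phi=-1/2u^3+O(u^{-2})$ and $F'=-1/u^2+O(1)$, so the poles of $F/2$ and $\Phi/F'$ cancel in $q_1$. Consequently $u$, $p_1$ and $q_1$ are analytic in $y=a/N$ at $y=0$. The cubic poles of the NLO kernel drop out without any symmetrization, and the existence of a minimum is never needed.

To complete property 1, let $m=\sqrt v$, which is a local coordinate at the branch point. At order $a^k$, eq. (7) gives
$$
2m\,\Gamma_k=q_k-\sum_{i=1}^k\pi_i\Gamma_{k-i}+\sum_{i=1}^{k-1}\Gamma_i\Gamma_{k-i}+[\dot\gamma]_k ,\tag{22}
$$
where $[\dot\gamma]_k$ is linear in $\Gamma_0,\dots,\Gamma_{k-1}$ and their first derivatives. For $k=1$ this returns the known result $\Gamma_1=-\chi_1/\chi_0'-b\chi_0\chi_0''/2\chi_0'^2$ [3].

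A derivative in $w$ lowers the power of $m$ by two, so by induction $\Gamma_k$ is a Laurent series in $m$ of order $m^{1-3k}$ for $k\ge1$. If the coefficients beyond order $a^K$ are changed, $\Gamma_{K+1}$ changes by $O(m^{-1})$. Each further step of eq. (22) costs at most $m^{-3}$, so $\Gamma_k$ changes by $O(m^{3K+2-3k})$. The $3K+1$ powers $m^{1-3k},\dots,m^{3K+1-3k}$ are thus unaffected.

We turn to properties 2 and 3, which concern $\gamma_R$ as a function and not only as a series. By eq. (22), $R$ would vanish if $l_0,l_1$ were replaced by $\Gamma_0,\Gamma_1$. Since $\Gamma_0-l_0=O(y^{n+1})$ and $\Gamma_1-l_1=O(y^n)$, we have $R=O(y^{n+1})+a\,O(y^n)$.

The difference $\Delta=\gamma_R-\gamma_F$ obeys $\dot\Delta=B\Delta-\Delta^2-hR$, with $B=\bar p-2\gamma_F$. With its boundary condition this becomes
$$
\Delta(t)=\int_t^\infty dt'\,e^{-\int_t^{t'}B}\,\big(\Delta^2+hR\big)(t').\tag{23}
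$$
Suppose that $\mathrm{Re}\,B\ge\frac12$ and $|hR|\le\frac1{32}$ for all $t\ge T$. Then the right-hand side maps the ball $\sup|\Delta|\le\frac18$ into itself, with Lipschitz constant $\frac12$. Its unique fixed point is holomorphic in $N$ and satisfies $|\Delta(t)|\le3\sup_{t'\ge t}|hR|$.

We have $|h|\le5$ for $\mathrm{Re}\,N\ge0$. Also $\gamma_F=O(y)$ for $|N|\le1$ and small $y$, while $\mathrm{Re}\,\gamma_F\le-A\ln|N|+Ca$ for $|N|\ge1$. The two conditions therefore hold, for $\mathrm{Re}\,N>0$, in each of these cases:

(i) $N$ lies in a compact set and $T$ is large;

(ii) $T=t$, $a$ is small and $|w|\ge W$, with $W$ a large constant;

(iii) $T=t$, $A>0$ on $(0,a]$ and $|N|$ is large.

In case (i) we continue to $t<T$ with the linear equation $\ddot G-\bar p\dot G+\bar qG=0$, starting from $G(T)=1$ and $\dot G(T)=\gamma_R(T)$. Its coefficients are holomorphic for $\mathrm{Re}\,N>0$, and so is $G$. At $N=1$ both $h$ and $\gamma_F$ vanish, so $\gamma_R=0$ and $G=1$. Hence $G$ is not identically zero, and $\gamma_R=\dot G/G$ is meromorphic.

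The bound on $\Delta$ gives $\gamma_R=\gamma_F+O(a^{n+1})$. Repeating it with $\gamma_F$ replaced by any partial sum of the formal solution shows that this solution is the asymptotic series of $\gamma_R$. It is a double power series in $y$ and $N$, whose LL and NLL terms are those of order $N^0$ and $N^1$. These depend only on the corresponding terms of $\bar p,\bar q$, which are exact. This proves property 2.

In case (iii), $\Delta=O(|N|^{-n})$, so there are finitely many poles with $\mathrm{Re}\,N\ge\delta$ and the inverse Mellin integral converges absolutely. Shifting its contour to the left gives property 3.

For properties 4 and 5, case (ii) leaves only $|w|\le W$ to be studied. The function $\Psi=G\exp(-\frac12\int\bar p\,dt)$ decays exponentially at large $t$ and satisfies
$$
\ddot\Psi=V\Psi,\qquad V=\tfrac14\bar p^2-\tfrac12\dot{\bar p}-\bar q,\qquad \gamma_R=\tfrac12\bar p+\dot\Psi/\Psi .
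$$
The poles of $\gamma_R$ are the zeros of $\Psi(t)$. At time $t+\tau$ the coupling is $a_\tau=a/\lambda$ and $w_\tau=\lambda w$, where $\lambda-1$ is bounded above and below by constant multiples of $a\tau$. Using $N=O(a)$ and eqs. (9), (10) and (13), we find, uniformly in $\tau\ge0$ for $\mathrm{Re}\,w\ge c/2$,
$$
V=v(w_\tau)+a_\tau\frac{\hat\Phi}{F'}+O(a^2).\tag{24}
$$
The second term is uniformly $O(a)$, since $\hat\Phi/F'=O(w_\tau)$ and $a_\tau w_\tau=N$.

By complex conjugation we may take $\mathrm{Im}\,w\ge0$. For $\mathrm{Re}\,w\ge c$, both terms in $\lambda w-c=(w-c)+(\lambda-1)w$ lie in the first quadrant, so they cannot cancel. Shifting $w$ by $O(a^{2/3})$ changes $v(w_\tau)$ by $O(a^{2/3})$. For $\mathrm{Re}\,\zeta$ bounded below, eq. (17) thus gives
$$
\mathrm{Re}\big(e^{-i\pi/4}V\big)\ge\kappa\min(1,|w-c|+a\tau)-Ca^{2/3},\qquad |V|\le C(|w-c|+a\tau+a).\tag{25}
$$

We use these inequalities through the following estimate. Suppose that $\mathrm{Re}(e^{-i\pi/4}V)\ge\kappa\sigma^2$ beyond some $t_1$, and that $|V|\le C\sigma^2$ on $I=[t_1,t_1+1/\sigma]$. Let $J=\int_{t_1}^\infty(|\dot\Psi|^2+\sigma^2|\Psi|^2)$. Integration by parts gives $\int_{t_1}^\infty(|\dot\Psi|^2+V|\Psi|^2)=-\Psi^*\dot\Psi(t_1)$, whence $J\le C|\Psi\dot\Psi|(t_1)$. Averaging $\dot\Psi(t_1)=\dot\Psi(t')-\int_{t_1}^{t'}V\Psi$ over $t'\in I$ gives $|\dot\Psi(t_1)|^2\le C\sigma J$. Together,
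$$
J\le C\sigma\,|\Psi(t_1)|^2 ,\tag{26}
$$
and in particular $\Psi(t_1)\neq0$.

If $|\zeta|$ exceeds a large constant, eq. (25) allows $t_1=t$ and $\sigma^2=|w-c|$, so there is no pole. If $\zeta$ is bounded, put $z=\ell\tau$. Then $V/\ell^2\to\zeta+z$ locally uniformly as $a\to0$. Apply eq. (26) with $\sigma=\ell$ at a large fixed $z=z_*$, and normalize $\Psi$ to one there. As functions of $z$, $\Psi$ and its derivative are then bounded in $L^2(z_*,\infty)$. Every limit is therefore a square integrable solution of the Airy equation, so
$$
\Psi\to\frac{\mathrm{Ai}(\zeta+z)}{\mathrm{Ai}(\zeta+z_*)},\tag{27}
$$
together with its derivative, locally uniformly in $\zeta$ and $z\ge0$.

By Hurwitz's theorem $\Psi(t)$ has exactly one zero with $\mathrm{Re}\,\zeta\ge-3$. It is simple, tends to $-z_1$, and is real because complex zeros come in pairs. Differentiating $\Psi(N_0(t),t)=0$ shows that the residue of $\gamma_R$ is $\dot\Psi/\partial_N\Psi=-\dot N_0$, which is nonzero. Property 3 then gives the stated behaviour of $P$.

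To locate the pole, note that by eq. (24)
$$
F(\tfrac14-V)+a_\tau\hat\Phi(\tfrac14-V)=w_\tau+O(a^2)
$$
near the turning point. Define
$$
X=X_0+\eta\tau,\qquad X_0=w-c-a\varphi_0,\qquad \eta=ab\,[w(1+b_1a)+a\varphi_0],\qquad f=f_1+a\varphi_1 ,
$$
so that $X$ is the linear approximation to $w_\tau-c-a_\tau\varphi_0$. Solving for $V$,
$$
V=\frac Xf-\frac{f_2X^2}{f_1^3}+O\big(a^2(1+z)^3\big).
$$

At $N=N_0$ the operator $-\partial_z^2+V/\ell^2$, with a Dirichlet condition at $z=0$, has a zero eigenvalue. By eq. (25) its low eigenvalues converge to those of the Airy operator, so this is the lowest one and is separated by a gap. The Airy eigenfunction of the linear potential $X/f$ has a residual $O(a^{2/3})$. By Temple's inequality [15], the error of first order perturbation theory is at most the squared residual divided by the gap. This is $O(a^{4/3})$, which corresponds to $O(a^2)$ in $V$.

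The required matrix element follows from $\int\mathrm{Ai}^2=s\mathrm{Ai}^2-\mathrm{Ai}'^2$ and $5\int s^2\mathrm{Ai}^2=s^3\mathrm{Ai}^2-s^2\mathrm{Ai}'^2+2s\mathrm{Ai}\,\mathrm{Ai}'-\mathrm{Ai}^2$, which give $\langle s^2\rangle=z_1^2/5$ on $(-z_1,\infty)$. Hence
$$
X_0=-z_1f^{1/3}\eta^{2/3}+\frac{z_1^2}5\,f_2\Big(\frac\eta{f_1}\Big)^{4/3}+O(a^2).\tag{28}
$$
Inserting $w=c-f_1\epsilon+a\varphi_0+O(a^{4/3})$ in $\eta$ and expanding gives eq. (15).

For property 5, denote the modified quantities by a tilde. Then $V-\tilde V=O(a^j)$, so eqs. (25)–(27) also hold for the decaying solution $\tilde\Psi$. Integrating the derivative of the Wronskian,
$$
\gamma_R-\tilde\gamma_R=\frac{\bar p-\tilde p}2-\frac1{\Psi(t)\tilde\Psi(t)}\int_t^\infty(V-\tilde V)\,\Psi\tilde\Psi\,dt' .\tag{29}
$$
In the stated region $\int_t^\infty|\Psi|^2\le C|\Psi(t)|^2(|w-c|+a^{2/3})^{-1/2}$. This follows from eq. (26) for large $\zeta$, and from eqs. (26) and (27) for bounded $\zeta$. The Schwarz inequality gives the first bound in eq. (16).

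The pole position is $\oint\zeta\gamma_R\,d\zeta\big/\oint\gamma_R\,d\zeta$ on the circle $|\zeta+z_1|=\frac12$. The denominator is of order $\ell$, so the position shifts by $O(a^{j-2/3})$ in $\zeta$, which is the second bound.

Property 5 with $j=2$ covers any change of the matching order, or of the damping function $h=1+O(N^2)$. It also covers the omitted terms of eq. (8), to any finite order, provided that $p_k,q_k=O(w^k)$ at large $w$. This is so when the collinear and anticollinear solutions $\gamma_\mp$ both have ordinary expansions in $a$ at fixed $N$, because eq. (7) implies $p=\gamma_++\gamma_-+\frac d{dt}\ln(\gamma_+-\gamma_-)$. Under this condition all terms displayed in eq. (15) are unaffected by higher orders, and the error of $\gamma_R$ in the Airy region is $O(a^{5/3})$.

An independent check is provided by the leading kernel with one-loop running, for which the unintegrated density is $\int dM\exp[(wM-\int^M\chi_0)/bN]$. Expanding about $M=\frac12$, now with $\ell^3=bN/f_1$, it is proportional to
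$$
e^{t/2}\left[\mathrm{Ai}(\zeta)-\frac{f_2\ell^2}{5f_1}\big(4\zeta\,\mathrm{Ai}(\zeta)+\zeta^2\mathrm{Ai}'(\zeta)\big)+\dots\right].\tag{30}
$$
Its first zero reproduces both $\epsilon^2$ terms of eq. (15). At large $\zeta$, the part of its logarithmic derivative proportional to $f_2$ is
$$
\frac{f_2(w-c)^{3/2}}{2f_1^{5/2}}-\frac{3f_2\,bN}{4f_1^2}+\frac{f_2\,(bN)^2}{64f_1^{3/2}(w-c)^{3/2}}+\dots
$$
The first term is that of eq. (4). The last contributes to the third strongest singularity of $\Gamma_2$. A model with the wrong quartic coefficient therefore gets at most two singularities right at this order. It also misplaces $N_0$ at order $a^{7/3}$, compared with $a^3$ for $\gamma_R$.

Some limitations should be stated. The logarithmic accuracy remains NLL, since $\chi_2$ is not yet known in QCD [5]; once it is, eq. (20) gives $p_2$ and $q_2$ algebraically, and with them seven singularities at each order. Equation (19) is an identity between formal leading twist series, and says nothing about power corrections or the nonperturbative pomeron. Properties 4 and 5 are weak coupling statements. At realistic couplings eq. (15) is not a useful approximation, and one should integrate the ordinary differential equation defined by eq. (13). We have made no numerical study, so the size of the change in the HERA and LHC ranges remains to be determined, as does the combination with the resummed quark entry $\gamma_{qg}$ of ref. [5].

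**References**

[1] G. Altarelli, R. D. Ball and S. Forte, *Progress in the small x resummation of the singlet anomalous dimension*, hep-ph/0407153.

[2] G. Altarelli, R. D. Ball and S. Forte, hep-ph/0109178; hep-ph/0306156.

[3] G. Altarelli, R. D. Ball and S. Forte, hep-ph/0512237; arXiv:0802.0032.

[4] M. Bonvini, S. Marzani and C. Muselli, arXiv:1708.07510; M. Bonvini and S. Marzani, arXiv:1805.06460.

[5] M. Bonvini, S. Frixione and G. Stagnitto, arXiv:2603.02312.

[6] M. Ciafaloni, D. Colferai and G. P. Salam, hep-ph/9905566; M. Ciafaloni, D. Colferai, G. P. Salam and A. M. Staśto, hep-ph/0307188.

[7] R. S. Thorne, hep-ph/0103210.

[8] R. D. Ball and S. Forte, hep-ph/0601049.

[9] S. Caron-Huot, M. Koloğlu, P. Kravchuk, D. Meltzer and D. Simmons-Duffin, arXiv:2209.00008; A. N. Manashov, S. Moch and L. A. Shumilov, arXiv:2506.05132; C.-H. Chang, H. Chen, D. Simmons-Duffin and H. X. Zhu, arXiv:2506.06431.

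[10] M. Ciafaloni, D. Colferai and G. P. Salam, hep-ph/9907409.

[11] H. Kowalski, L. N. Lipatov and D. A. Ross, arXiv:1401.6298.

[12] T. Aoki, T. Kawai, T. Koike and Y. Takei, Adv. Math. 181 (2004) 165; Ann. Inst. Fourier 54 (2004) 1393.

[13] V. S. Fadin and L. N. Lipatov, hep-ph/9802290; M. Ciafaloni and G. Camici, hep-ph/9803389.

[14] *The four-loop singlet splitting functions in QCD*, arXiv:2612.35710.

[15] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Theorem XIII.5.
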